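# Wood's axioms do not axiomatize existentially closed fields with a derivation of Frobenius

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Gogolok's *Model theory of derivations of the Frobenius map revisited* states that Wood's one-variable axioms axiomatize $\mathrm{Fr}^n\text{-}\mathrm{DCF}_p$. We do not give a simpler proof of this statement, because it is false for every prime $p$ and every $n\ge1$. We construct a model of Wood's axioms in which a system $\partial v=Av^{(p^n)}$ in three unknowns has no nonzero solution. More generally, no bounded number of unknowns suffices to test existential closedness. We locate the error in the original argument and give short, self-contained proofs of the corrected statements.

## 1. Introduction

Fix a prime $p$ and an integer $n\ge1$, and put $q=p^n$. A *$\partial$-field* is a field of characteristic $p$ with an additive map $\partial$ satisfying
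$$\partial(xy)=x^q\,\partial y+y^q\,\partial x .$$
Every $p$-th power is a constant, that is, lies in $\ker\partial$. A $\partial$-field $K$ is *strict* if $\ker\partial=K^p$. Extensions of $\partial$-fields are understood to extend $\partial$.

Unless stated otherwise, formulas are in the language of rings with $\partial$. A symbol for inverses would change nothing, since denominators can be cleared. Call $K$ *$r$-e.c.* if every quantifier-free formula over $K$ in $r$ variables that has a solution in an extension of $K$ has one in $K$. Call $K$ *existentially closed* (e.c.) if this holds for all $r$.

The theory $T_{\rm Wood}$ says that $K$ is strict and has the following property. Whenever $f,g\in K\{Z\}$ are nonzero differential polynomials in one variable, $\operatorname{ord}g<\operatorname{ord}f=s$, and the partial derivative of $f$ with respect to $Z^{(s)}$ is nonzero, some $a\in K$ satisfies $f(a)=0\ne g(a)$.

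### Previous results

For ordinary derivations in characteristic $p$, Wood [W] proved that these axioms describe the e.c. fields. For $n\ge1$, Kowalski [K] proved that the e.c. $\partial$-fields form an elementary class, using geometric axioms in the style of Pierce and Pillay [PP]. Their theory is $\mathrm{Fr}^n\text{-}\mathrm{DCF}_p$.

Let $\lambda_0$ be the inverse of Frobenius on $p$-th powers and zero elsewhere. Gogolok [G1] proved that $\mathrm{Fr}^n\text{-}\mathrm{DCF}_p$ eliminates quantifiers after adding $\lambda_0$. The main theorem of that paper is the following.

> **Claim** [G1, Theorem 3.12]. $T_{\rm Wood}$ and $\mathrm{Fr}^n\text{-}\mathrm{DCF}_p$ have the same models.

I use the text and numbering of the arXiv version. The abstract of the journal version announces the same result. Geometric axiomatizations for wider classes of operators, all in unboundedly many variables, appear in [GK] and [G2]. I know of no other proof of the Claim and of no earlier correction.

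### Results

For a matrix or vector $v$, let $v^{(q)}$ be obtained by raising each entry to the power $q$.

**Theorem A.** *Let $r\ge1$ and $m=r+2$. There are a strict $r$-e.c. $\partial$-field $K$ and a matrix $A\in M_m(K)$ such that*
$$\partial v=Av^{(q)} \tag{1}$$
*has no nonzero solution in $K^m$. This field is not $(r+1)$-e.c.*

**Theorem B.** *The models of $T_{\rm Wood}$ are exactly the $1$-e.c. $\partial$-fields.*

**Corollary.** *The Claim is false. Moreover, for no fixed $r$ is $\mathrm{Fr}^n\text{-}\mathrm{DCF}_p$ axiomatized by sentences $\forall\bar y\,\exists x_1\dots\exists x_r\,\theta$ with $\theta$ quantifier-free.*

*Proof.* For $r=1$, the field of Theorem A satisfies $T_{\rm Wood}$ and is not e.c. For general $r$, it satisfies every sentence of the stated form that holds in an e.c. extension of it. ∎

To repair the axioms, define a *basic system* over $K$ to be a system
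$$f(x,y)=0,\qquad g(x)\neq0,\qquad g(x)\,\partial x_i=h_i(x,y)\quad(1\le i\le s) \tag{2}$$
in unknowns $x=(x_1,\dots,x_s)$ and $y$. Here $s\ge0$, and $f,g,h_i$ are ordinary polynomials over $K$ with $g\ne0$ and with partial derivative $f_y\ne0$. Wood's systems are the special case $(h_1,\dots,h_s)=g\cdot(x_2,\dots,x_s,y)$.

**Theorem C.** *For a $\partial$-field $K$ the following are equivalent.*

1. *$K$ is e.c.*
2. *$K$ is strict, and every basic system over $K$ has a solution in $K$.*
3. *$K$ is strict, and every quantifier-free one-variable formula over $K$ in the language with $\lambda_0$ that has a solution in a strict extension has one in $K$.*

Theorem A and the Corollary are new. For Theorems B and C, the contribution is the short proofs.

- Theorem B is the part of the Claim that survives. Its proof replaces Lemmas 3.10 and 3.11 of [G1] and the minimal-pair and Euclidean arguments that follow them.
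- Condition 2 of Theorem C is a hypersurface form of the geometric axioms; compare [K, G2].
- The sufficiency of condition 3 is essentially [G1, Proposition 3.5]. Here a single identity replaces the primitive element theorem used there.

The proofs use only standard field theory. The quantifier elimination theorem of [G1] is not affected.

### Idea of the counterexample

We attach a Lie algebra of matrices to (1). Adjoining $r$ elements, and then restoring strictness in a free way, lowers its dimension by at most $r$. Since $\mathfrak{sl}_{r+2}$ has no proper subalgebra of codimension at most $r$, the Lie algebra contains $\mathfrak{sl}_{r+2}$ throughout the construction. This strategy is modelled on classical non-solvability arguments in Picard–Vessiot theory.

## 2. Preliminaries

We use the following facts about pure fields; see [M, §§25–26] and [L, Chapter VIII].

**(F1)** A derivation with values in a vector space over the larger field extends with arbitrary values to algebraically independent elements, and uniquely to separable algebraic extensions. If $E^p\subseteq F\subseteq E$, a derivation of $F$ that kills $E^p$ extends uniquely to $E$ with arbitrary prescribed values on a $p$-basis of $E/F$. These rules apply to $\partial$, which is an ordinary derivation for the module structure $x\cdot v=x^qv$.

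**(F2)** $L/K$ is separable if and only if the $p$-th powers of any $K$-linearly independent family in $L$ are $K$-linearly independent. A finitely generated separable extension has the form $K(x_1,\dots,x_s,y)$, with $x$ algebraically independent and $y$ separable algebraic over $K(x)$.

**(F3)** In the space of Kähler differentials $\Omega_{L/K}$, we have $dz=0$ if and only if $z\in KL^p$. For $K\subseteq M\subseteq L$, the kernel of $\Omega_{L/K}\to\Omega_{L/M}$ is the $L$-span of $dM$, which we denote by $[M]$. If $L/M$ is separable, then $L\otimes_M\Omega_{M/K}\to\Omega_{L/K}$ is injective.

**(F4)** If $K$ is separably closed and $L_1/K$ is separable, then $L_1\otimes_KL_2$ is a domain for every field $L_2\supseteq K$.

Let $L/K$ be an extension of $\partial$-fields. Since $d(x^q)=0$, we have
$$d\partial(xy)=x^q\,d\partial y+y^q\,d\partial x$$
in $\Omega_{L/K}$, and $d\partial$ kills $K$. The universal property of $\Omega_{L/K}$ therefore gives an additive map
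$$\Phi:\Omega_{L/K}\to\Omega_{L/K},\qquad \Phi(y\,dx)=y^q\,d(\partial x).$$
Its kernel is an $L$-subspace. It commutes with the maps $\Omega_{L/K}\to\Omega_{L/M}$ for intermediate $\partial$-fields $M$. This construction needs $n\ge1$, which is why Theorem A does not conflict with Wood's theorem.

The first lemma is due to Gogolok [G1, Lemma 2.1]. We include a proof.

**Lemma 1.** *Every extension $L$ of a strict $\partial$-field $K$ is separable.*

*Proof.* Otherwise take a shortest $K$-linearly independent family $x_1,\dots,x_k$ whose $p$-th powers are dependent. Then $x_k^p=\sum_{i<k}a_ix_i^p$ with $a_i\in K$. Applying $\partial$ gives $\sum_{i<k}(\partial a_i)x_i^{pq}=0$. By minimality, used $n+1$ times, the $x_i^{pq}$ with $i<k$ are independent. So $\partial a_i=0$, and $a_i=b_i^p$ with $b_i\in K$. Then $x_k=\sum_{i<k}b_ix_i$, a contradiction. ∎

Strict extensions exist by [K, Lemma 1.9]. We need one whose differentials we control.

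**Lemma 2.** *Every $\partial$-field $F$ has a strict, separably closed extension $F^*$ such that $\Omega_{F^*/F}$ has a basis $(du_{ij})_{i\in I,\,j\ge0}$ with $\partial u_{ij}=u_{i,j+1}$.*

*Proof.* Let $C$ be the field of constants of $F$, and put $E=C^{1/p}$. Thus $E^p=C\subseteq F\subseteq E$. Choose a $p$-basis $(u_{i0})_{i\in I}$ of $E/F$ and indeterminates $u_{ij}$ for $j\ge1$. Let $F^*$ be the separable closure of $E(u_{ij}:i\in I,\ j\ge1)$. By (F1), the $du_{ij}$ form a basis of $\Omega_{F^*/F}$, and $\partial$ extends to $F^*$ with $\partial u_{ij}=u_{i,j+1}$.

It remains to prove strictness. Let $z\in F^*$ satisfy $\partial z=0$. Then $\Phi(dz)=0$. The map $\Phi$ shifts the basis of $\Omega_{F^*/F}$, so it is injective. Hence $dz=0$ and $z\in F\,(F^*)^p$.

Let $(w_k)$ be a linear basis of $F^*$ over $E$. Since $E^p\subseteq F$, we can write $z=\sum z_kw_k^p$ with $z_k\in F$. Then $\sum(\partial z_k)w_k^{pq}=0$. The extension $F^*/E$ is separable, so the $w_k^{pq}$ are $E$-linearly independent. Thus each $z_k$ lies in $C=E^p$, and $z\in(F^*)^p$. ∎

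**Lemma 3.** *Every basic system over $K$ has a solution in an extension of $K$. Every $1$-e.c. $\partial$-field is a model of $T_{\rm Wood}$.*

*Proof.* Given (2), choose an irreducible factor of $f$ with nonzero $y$-derivative. Take $x$ algebraically independent over $K$, and let $y$ be a root of that factor. Then $y$ is separable over $K(x)$. By (F1), $\partial$ extends to $K(x,y)$ with $\partial x_i=h_i(x,y)/g(x)$.

In particular, a $1$-e.c. field $K$ solves Wood's systems. It is also strict: if $c$ is a constant, then $z^p=c$ has a solution in $K^*$, hence in $K$. ∎

## 3. The counterexample

### 3.1 The effect of adjoining $r$ elements

We write $K\langle a_1,\dots,a_r\rangle$ for the $\partial$-field generated by the $a_i$ over $K$.

**Lemma 4.** *Let $F=K\langle a_1,\dots,a_r\rangle$, let $M=F^*$, and let $L$ be any extension of $M$. Then, in $\Omega_{L/K}$,*
$$\dim_L\big([M]\cap\ker\Phi\big)\le r .$$

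*Proof.* Let $\omega\in[M]\cap\ker\Phi$. Its image in $\Omega_{L/F}$ has the form $\sum c_{ij}\,du_{ij}$ with $c_{ij}\in L$. Applying $\Phi$ gives $\sum c_{ij}^q\,du_{i,j+1}=0$. By Lemma 1, $L/M$ is separable, so by (F3) the $du_{ij}$ remain independent in $\Omega_{L/F}$. Hence all $c_{ij}$ vanish, and $\omega\in[F]$.

The space $[F]$ is the increasing union of the finite-dimensional spaces
$$V_k=\operatorname{span}_L\{d(\partial^ja_i):1\le i\le r,\ 0\le j<k\}.$$
Put $e=\dim(V_k\cap\ker\Phi)$. Extending a basis of this intersection to a basis of $V_k$ shows that $\Phi(V_k)$ spans a space of dimension at most $\dim V_k-e$. Together with $da_1,\dots,da_r$, it spans $V_{k+1}$. Therefore
$$\dim V_k\le\dim V_{k+1}\le\dim V_k-e+r .$$
So $e\le r$ for every $k$, which proves the lemma. ∎

### 3.2 The Lie algebra of the equation

Call a $\partial$-field *good* if it is strict and separably closed. Let $K$ be good and let $A\in M_m(K)$. A *solution field* over $K$ is a strict extension $L$ for which there is a matrix
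$$X\in GL_m(L)\quad\text{with}\quad \partial X=AX^{(q)} .$$
Solution fields exist: adjoin a matrix $X$ of indeterminates, define $\partial X$ by this formula, and take $K(X)^*$.

For a solution field $L$, define the $L$-subspace
$$H(L/K)=\{(\delta X)X^{-1}:\delta\in\operatorname{Der}_K(L)\}\subseteq M_m(L).$$
Here $\operatorname{Der}_K(L)$ consists of all ordinary derivations $L\to L$ that kill $K$. No compatibility with $\partial$ is required.

Since $\operatorname{Der}_K(L)$ is the dual of $\Omega_{L/K}$, the matrices $\delta X$ form the annihilator of the space of linear relations among the $dX_{ij}$. In particular,
$$\dim_L H(L/K)=\dim_L W,\qquad\text{where } W=\operatorname{span}_L\{dX_{ij}\}\subseteq\Omega_{L/K}. \tag{3}$$

**Lemma 5.** *There is a Lie $K$-subalgebra $\mathfrak h_K\subseteq M_m(K)$ whose $L$-span is $H(L/K)$, for every solution field $L$ and every choice of $X$. Every solution $v\in K^m$ of (1) satisfies $\mathfrak h_Kv=0$.*

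*Proof.* *Independence of $X$.* Let $v\in L^m$ solve (1), and write $v=Xc$. Then
$$\partial v=(\partial X)c^{(q)}+X^{(q)}\partial c=Av^{(q)}+X^{(q)}\partial c ,$$
so $\partial c=0$. As $L$ is strict, the entries of $c$ are $p$-th powers, and every derivation kills them. Hence
$$\delta v=(\delta X)X^{-1}v\qquad\text{for all }\delta\in\operatorname{Der}_K(L). \tag{4}$$
Applying (4) to the columns of another invertible solution matrix shows that $(\delta X)X^{-1}$ does not depend on $X$. Equation (4) also shows that $H(L/K)v=0$ if $v\in K^m$.

*Enlarging $L$.* Let $L\subseteq L'$ be solution fields. By Lemma 1 and (F3), the map $L'\otimes_L\Omega_{L/K}\to\Omega_{L'/K}$ is injective. So the linear relations among the $dX_{ij}$ over $L'$ are spanned by those over $L$. Hence $H(L'/K)$ is the $L'$-span of $H(L/K)$.

*Descent to $K$.* Let $L_1,L_2$ be any two solution fields, possibly copies of the same one. By Lemma 1 and (F4), $L_1\otimes_KL_2$ is a domain. Put
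$$\partial(x\otimes y)=\partial x\otimes y^q+x^q\otimes\partial y .$$
This expression is biadditive and takes the same value on $(ax,y)$ and $(x,ay)$ for $a\in K$, so it is well defined. It satisfies the twisted Leibniz rule. The fraction field $N$ is therefore a $\partial$-field extending $L_1$ and $L_2$, and $L_1\cap L_2=K$ inside it.

By the previous two steps, both $H(L_1/K)$ and $H(L_2/K)$ span $H(N^*/K)$. The reduced row echelon basis of a subspace is unique and is unchanged by extension of scalars. So the two spaces have the same echelon basis, and its entries lie in $L_1\cap L_2=K$. Let $\mathfrak h_K$ be the $K$-span of this basis. For every solution field $L$, it spans $H(L/K)$, and $\mathfrak h_K=H(L/K)\cap M_m(K)$.

*Brackets.* Let $B_1,B_2\in\mathfrak h_K$, and choose $\delta_1,\delta_2\in\operatorname{Der}_K(L)$ with $\delta_iX=B_iX$. Both derivations kill the entries of $B_1$ and $B_2$, so
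$$[\delta_2,\delta_1]X=(B_1B_2-B_2B_1)X .$$
Hence $[B_1,B_2]\in H(L/K)\cap M_m(K)=\mathfrak h_K$. ∎

### 3.3 Subalgebras of $\mathfrak{sl}_m$

The following bound is classical in characteristic zero. We prove it over every field.

**Lemma 6.** *For any field $k$ and $m\ge2$, a proper Lie subalgebra $\mathfrak a$ of $\mathfrak{sl}_m(k)$ has codimension at least $m-1$.*

*Proof.* Grade $M_m(k)$ by giving the matrix unit $E_{ij}$ degree $2^i-2^j$. The off-diagonal units have distinct nonzero degrees.

Let $\mathfrak b\subseteq\mathfrak{sl}_m(k)$ be spanned by the top-degree components of the nonzero elements of $\mathfrak a$. It is graded and has the same dimension as $\mathfrak a$. It is a Lie subalgebra, because the bracket of two top components is either zero or the top component of the bracket.

The off-diagonal units generate $\mathfrak{sl}_m(k)$, so some $E_{ij}$ with $i\ne j$ is not in $\mathfrak b$. For each $l\notin\{i,j\}$ we have $[E_{il},E_{lj}]=E_{ij}$, so one of $E_{il},E_{lj}$ is not in $\mathfrak b$ either. This gives $m-1$ homogeneous elements of distinct degrees outside the graded subspace $\mathfrak b$. They are independent modulo $\mathfrak b$. ∎

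### 3.4 Proof of Theorem A

Let $m=r+2$. Let $K_0$ be the separable closure of $\mathbb F_p\langle A\rangle$, where $A$ is an $m\times m$ matrix such that the entries of $A,\partial A,\partial^2A,\dots$ are algebraically independent.

The field $K_0$ is good. Indeed, it is the field $F^*$ constructed in Lemma 2 from $F=\mathbb F_p(A^{(p)})$ with $\partial=0$, taking the entries of $A$ as the $p$-basis.

Call a good extension $K$ of $K_0$ *full* if $\mathfrak h_K\supseteq\mathfrak{sl}_m(K)$.

**Step 1: $K_0$ is full.** Let $L_0$ be the separable closure of $K_0(X)$, where $X$ is a matrix of indeterminates and $\partial X=AX^{(q)}$. By induction,
$$\partial^{j+1}X=(\partial^jA)\,X^{(q^{j+1})}.$$
Therefore
$$\mathbb F_p(X,\partial X,\dots,\partial^{j+1}X)=\mathbb F_p(X,A,\dots,\partial^jA).$$
Comparing transcendence degrees shows that the entries of $X,\partial X,\dots$ are algebraically independent. Also, $L_0$ is the separable closure of the field they generate. So $L_0\cong K_0$ as $\partial$-fields, and $L_0$ is strict.

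Thus $L_0$ is a solution field. By (F1), the matrix $\delta X$ can be prescribed arbitrarily for $\delta\in\operatorname{Der}_{K_0}(L_0)$. Hence $\mathfrak h_{K_0}=M_m(K_0)$.

**Step 2: if $K$ is full, so is $M=K\langle a_1,\dots,a_r\rangle^*$, for any $a_1,\dots,a_r$ in any extension of $K$.** Let $L$ be a solution field over $M$. It is also one over $K$. Let $W\subseteq\Omega_{L/K}$ be as in (3). We have $H(L/M)\subseteq H(L/K)$, and (3) and (F3) give
$$\dim H(L/K)-\dim H(L/M)=\dim\big(W\cap[M]\big). \tag{5}$$

Since $A$ has entries in $K$,
$$\Phi(dX)=d\big(AX^{(q)}\big)=0 .$$
So $W\subseteq\ker\Phi$, and by Lemma 4 the number in (5) is at most $r$.

As $H(L/K)\supseteq\mathfrak{sl}_m(L)$, the space $H(L/M)\cap\mathfrak{sl}_m(L)$ has codimension at most $r=m-2$ in $\mathfrak{sl}_m(L)$. It is the scalar extension of the Lie algebra $\mathfrak h_M\cap\mathfrak{sl}_m(M)$. By Lemma 6, this Lie algebra is all of $\mathfrak{sl}_m(M)$.

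**Step 3: the union $K$ of a chain of full fields $K_\alpha$ is full.** The union is good. Take a solution field $L$ over $K$ and work in $\Omega_{L/K_0}$. There $W$ is finite-dimensional and $[K]=\bigcup_\alpha[K_\alpha]$. Hence $W\cap[K]=W\cap[K_\alpha]$ for some $\alpha$. By (3) and (F3), the inclusion $H(L/K)\subseteq H(L/K_\alpha)$ is then an equality. So $K$ is full.

**Step 4: some full field is $r$-e.c.** Given a full field, well-order the quantifier-free formulas over it in $r$ variables, and treat them in turn. If the current formula has a solution $a$ in an extension of the current field $N$, replace $N$ by $N\langle a\rangle^*$. Take unions at limit stages.

Start from $K_0$, repeat this whole procedure $\omega$ times, and let $K$ be the union. By Steps 1–3, $K$ is full. Every quantifier-free formula over $K$ in $r$ variables was treated at some stage. If it has a solution in an extension of $K$, then a solution was adjoined at that stage. So $K$ is $r$-e.c.

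**Step 5: conclusion.** By Lemma 5, a solution $v\in K^m$ of (1) is annihilated by $\mathfrak{sl}_m(K)$. Hence $v=0$. This already shows that $K$ is not e.c., since solution fields contain nonzero solutions.

For the sharper assertion, put $y=(1,y_2,\dots,y_m)^{\mathsf T}$, and let $\mu(y)$ be the first entry of $Ay^{(q)}$. Consider the system
$$\partial y=Ay^{(q)}-\mu(y)\,y^{(q)} \tag{6}$$
in $m-1=r+1$ unknowns. Its first row reads $0=0$, so by (F1) it has a solution in a purely transcendental extension of $K$.

Suppose it had a solution $y$ in $K$. The conditions $\partial z=\mu(y)z^q$ and $z\ne0$ can be met in a transcendental extension $K(z)$, hence in $K$, which is $1$-e.c. Then
$$\partial(zy)=z^q\,\partial y+(\partial z)\,y^{(q)}=A(zy)^{(q)} .$$
So $zy\in K^m$ would be a nonzero solution of (1), a contradiction. Thus $K$ is not $(r+1)$-e.c. ∎

Theorem A with $r=1$, together with Lemma 3, completes the disproof of the Claim.

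## 4. The error in the original argument

Lemma 3.4 of [G1] asserts that, over a strict field, every satisfiable quantifier-free formula with $\lambda_0$ is implied by a satisfiable quantifier-free formula without $\lambda_0$ *in the same variables*. Its proof removes $\lambda_0$ by raising equations to $p$-th powers. This fails when $\lambda_0$ occurs inside $\partial$.

For example, take $K=\mathbb F_p$ and
$$\theta(z):\qquad \partial(\lambda_0(z))=1 .$$
If $\partial t=1$, then $t^p$ satisfies $\theta$ in the strict field $\mathbb F_p(t)^*$.

Suppose that a quantifier-free formula $\psi(z)$ without $\lambda_0$ implies $\theta$ and has a solution $b$. Then $b$ is a $p$-th power, so $\partial$ vanishes on $\mathbb F_p(b)$. Hence $\psi(b)$ also holds in the perfect closure of $\mathbb F_p(b)$ with $\partial=0$. That field is strict, and $\theta(b)$ fails in it. This is a contradiction.

Removing $\lambda_0$ requires additional variables. The lemma is used for the implication (1)⇒(3) of [G1, Corollary 3.6], where the number of variables must remain one. Theorems A and C show that this implication is itself false.

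## 5. Proofs of the corrected statements

Both theorems follow from one specialization lemma.

**Lemma 7.** *Let $E=K(x_1,\dots,x_s,y)$ be an extension of $\partial$-fields, with $x$ algebraically independent over $K$ and $y$ separable algebraic over $K(x)$. Let $\theta$ be a quantifier-free formula over $K$ with a solution in $E$. Then there are polynomials $f,g$ as in (2), with all $g(x)\partial x_i\in K[x,y]$, that have the following property. For any polynomials $h_i$ with $h_i(x,y)=g(x)\partial x_i$, if (2) has a solution in $K$, then so does $\theta$.*

*Proof.* We may assume that $\theta$ consists of differential polynomial equations and one inequation $Q\ne0$. Let $e$ be a solution in $E$. Let $f$ generate the ideal of algebraic relations of $(x,y)$ over $K$. Then $f_y(x,y)\ne0$.

Since $E=K(x)[y]$, there is a nonzero $g(x)\in K[x]$ whose product with each of
$$\partial x_i,\qquad\partial y,\qquad 1/f_y(x,y),\qquad 1/Q(e),\qquad\text{and the entries of }e$$
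lies in $K[x,y]$. The ring $R=K[x,y,1/g(x)]$ contains these elements and is closed under $\partial$.

A solution of (2) in $K$ defines a $K$-algebra homomorphism $\sigma:R\to K$ with $\sigma(\partial x_i)=\partial(\sigma x_i)$. The additive map $\Delta=\sigma\partial-\partial\sigma$ satisfies
$$\Delta(uv)=\sigma(u)^q\,\Delta v+\sigma(v)^q\,\Delta u$$
and vanishes on $K[x]$. Applying it to $f(x,y)=0$ gives $\sigma(f_y(x,y))^q\,\Delta y=0$. As $f_y(x,y)$ is a unit of $R$, we get $\Delta y=0$, and hence $\Delta=0$ on $R$.

So $\sigma$ commutes with $\partial$. Since $Q(e)$ is a unit of $R$, the tuple $\sigma(e)$ solves $\theta$. ∎

### Proof of Theorem B

One direction is Lemma 3. For the other, let $K\models T_{\rm Wood}$. Let $\theta$ be a one-variable system of equations and one inequation $Q\ne0$, solved by $a$ in an extension of $K$. Put $a_i=\partial^ia$.

If the $a_i$ are algebraically independent over $K$, then the equations of $\theta$ are trivial. Wood's axiom for $Z^{(s)}=0\ne Q(Z)$, with $s>\operatorname{ord}Q$, gives a solution in $K$.

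Otherwise let $s$ be least such that $a_s$ is algebraic over $F=K(a_0,\dots,a_{s-1})$. Let $f\in K[Z_0,\dots,Z_s]$ be the irreducible relation of $\bar a=(a_0,\dots,a_s)$, with partial derivatives $f_0,\dots,f_s$.

Some $f_j$ is nonzero. If not, $f$ would be a linear relation among $p$-th powers of monomials, and Lemma 1 and (F2) would give a relation of smaller degree. Take the largest such $j$. Then $f_j(\bar a)\ne0$, because $f$ does not divide $f_j$.

For $k\ge1$, induction shows that $\partial^k$ satisfies the twisted Leibniz rule with exponent $q^k$. Applying it to $f(\bar a)=0$ gives
$$0=f^{\partial^k}\big(\bar a^{(q^k)}\big)+\sum_{i\le j}f_i(\bar a)^{q^k}a_{i+k}, \tag{7}$$
where $f^{\partial^k}$ is obtained by applying $\partial^k$ to the coefficients of $f$.

Suppose $j<s$. Then (7) with $k=s-j$ gives $a_s\in F(a_s^p)$. So $a_s$ is separable over $F$, and $f_s\ne0$, contrary to the choice of $j$.

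Hence $j=s$, and $a_s$ is separable over $F$. Now (7) with $k=1$ gives $a_{s+1}\in F(a_s)$, so $F(a_s)$ is a $\partial$-field. Apply Lemma 7 with $x=(a_0,\dots,a_{s-1})$ and $y=a_s$. We may take $(h_1,\dots,h_s)=g\cdot(x_2,\dots,x_s,y)$. The resulting system is one of Wood's, so it has a solution in $K$. Therefore $\theta$ has one too. ∎

### Proof of Theorem C

**1⇒2.** This follows from Lemma 3.

**2⇒1.** Let a finite tuple $a$ in an extension $L$ satisfy a quantifier-free formula $\theta$ over $K$. By adding variables for derivatives, we may assume that $\theta$ is a system of polynomial equations and inequations in $a$ and $\partial a$.

Put $E=K(a,\partial a)$, and choose an $E$-linear projection $\pi:L\to E$. The map $\pi\circ\partial|_E$ satisfies the twisted Leibniz rule and agrees with $\partial$ on $K$ and on $a$. It therefore makes $E$ an extension of $K$ in which $a$ still satisfies $\theta$. By Lemma 1 and (F2), Lemma 7 applies to $E$. So $\theta$ has a solution in $K$.

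**1⇒3.** By Lemma 3, $K$ is strict. In every strict field,
$$w=\lambda_0(z)\iff w^p=z\ \lor\ (\partial z\ne0\wedge w=0).$$
So every quantifier-free formula with $\lambda_0$ is equivalent, uniformly in strict fields, to an existential formula without it. Existential closedness now gives condition 3.

**3⇒1.** The equation $\partial t=1$ has a solution in a strict extension, hence a solution $t\in K$. We use the familiar coding of pairs in imperfect fields. If $c=a^p+tb^p$ in any extension of $K$, then $\partial c=b^{pq}$, so
$$b=\lambda_0^{\,n+1}(\partial c),\qquad a=\lambda_0(c-tb^p).$$
Iterating, we obtain for each $k$ one-variable terms $\tau_1,\dots,\tau_k$ over $K$ such that, in every extension, each $k$-tuple has the form $(\tau_1(c),\dots,\tau_k(c))$.

Suppose a quantifier-free formula $\theta(x_1,\dots,x_k)$ over $K$ has a solution in an extension $L$. Then $\theta(\tau_1(z),\dots,\tau_k(z))$ has a solution in the strict field $L^*$. By condition 3 it has a solution $c\in K$, and $(\tau_1(c),\dots,\tau_k(c))$ solves $\theta$ in $K$. ∎
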